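\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A sum of two potentials]{A short proof of Lim's decomposition for a sum of two potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be forms of degree $d$, in $m$ and $n$ variables, with smooth zero loci $X_f$ and $X_g$. Let $\mu_d$ act on $X=V(f\oplus g)$ through the variables of $g$. For $d\geq\max\{m,n\}$, Lim decomposed the derived category of $[X/\mu_d]$ into $\cD(X_f\times X_g)$, copies of $\cD(X_f)$ and $\cD(X_g)$, and $mn$ line bundles. We give a short proof, with the same functors in the same order. Its tools are Koszul complexes, Serre duality and the Bondal--Orlov criterion.
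\end{abstract}

\maketitle

\section{Introduction}

\subsection{Semi-orthogonal decompositions and hypersurfaces}

We work over an algebraically closed field $k$ of characteristic zero and write $\cD(-)$ for the bounded derived category of coherent sheaves. A semi-orthogonal decomposition describes such a category by means of smaller ones. For a smooth projective hypersurface the basic example is Orlov's theorem \cite{Orlov}. It compares the derived category with the category of graded matrix factorizations of the equation, or \emph{potential}: one of the two embeds in the other, and the complement is generated by an exceptional collection.

\subsection{Sums of potentials}

Let $f(x_1,\ldots,x_m)$ and $g(y_1,\ldots,y_n)$ be nonzero forms of degree $d\geq\max\{m,n\}$ whose zero schemes $X_f\subset\PP^{m-1}$ and $X_g\subset\PP^{n-1}$ are smooth. The equation $f(x)+g(y)=0$ defines a smooth hypersurface $X\subset\PP^{m+n-1}$, on which $\mu_d$ acts by $\lambda\cdot[x:y]=[x:\lambda y]$. It contains $X_f$, $X_g$, and every line joining a point of $X_f$ to a point of $X_g$.

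For $d\leq m+n$, Orlov's theorem and the work of Ballard, Favero and Katzarkov \cite{BFK1,BFK2} yield an embedding of $\cD(X_f\times X_g)$ in $\cD[X/\mu_d]$; see \cite[\S1.3]{Lim}. Lim \cite{Lim} showed that the joining lines define an embedding with no upper bound on $d$, and he found its complement.

\subsection{Main result}

We reprove Lim's theorem. Its components are defined in Section~\ref{sec:hyp}.

\begin{main-theorem}[Lim]
If $d\geq n\geq m$, there is a semi-orthogonal decomposition
\[
\cD[X/\mu_d]=\langle\cD_{g1},\cD_{fg},\cD_{g2},\cD_f,\cA\rangle .
\]
Here $\cD_{g1}$ and $\cD_{g2}$ are made of $d-n$ and $n-m$ twists of $\cD(X_g)$, and $\cD_f$ is made of $d-n$ twists of $\cD(X_f)$. The category $\cD_{fg}$ is the image of $\cD(X_f\times X_g)$ under the fully faithful functor $\Xi_{-m,-n}$, and $\cA$ is generated by an exceptional collection of $mn=\binom m2+m(n-m)+\binom{m+1}2$ line bundles.
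\end{main-theorem}

The proof in \cite{Lim} has two long steps, and we replace both.

The first is the full faithfulness of $\Xi_{-m,-n}$. Lim proves it with an equivariant splitting of the normal bundle of a joining line and two spectral sequences. We use instead the isomorphism
\[
\Ext^i(\cO_l,\cO_{l'})\cong\Ext^{i+2}(\cO_l,\cO_{l'}(-d)),
\]
valid for any two joining lines. For $l=l'$ it gives the required bound on $i$, because $X_f\times X_g$ has dimension $\dim X-2$. For $l\neq l'$ it makes the groups $2$-periodic, hence zero.

The second is fullness at the fixed points. Lim constructs the missing skyscraper sheaves using cones over $X_f$ and $X_g$, two auxiliary kernels, direct images from a blow-up, and derived duals of powers of an ideal. We do not construct them. An object orthogonal to all components is supported on $X_f\sqcup X_g$, and two Koszul complexes then show that it is orthogonal to every twist of $\cO_X$.

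No result of \cite{Lim} is assumed, but several of its ideas are kept: the use of the Bondal--Orlov criterion, the weight counts, the Koszul complex of a line, and the treatment of free orbits. The degree two shift above is a form of Eisenbud's periodicity operator \cite{Eis}, and Kuznetsov and Markushevich \cite{KM} use an analogous isomorphism on cubic fourfolds. Generating line bundles one at a time by Koszul complexes is familiar from toric stacks; see for instance \cite{BH}.

\subsection{Outline of paper}

Section~\ref{sec:prelim} lists the general facts we need, and Section~\ref{sec:proj} treats the ambient projective space. Section~\ref{sec:hyp} defines the components and restates the theorem symmetrically in $f$ and $g$. Semi-orthogonality is proved in Section~\ref{sec:sod}, the embedding of $\cD(X_f\times X_g)$ in Section~\ref{sec:koszul}, and fullness in Section~\ref{sec:full}. Section~\ref{sec:special} discusses the case $m=1$ and related work.

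\section{Preliminaries on Equivariant Derived Categories}\label{sec:prelim}

\subsection{Conventions}

Functors are derived, points are closed, and $\chi$ is the character $\lambda\mapsto\lambda$ of $\mu_d$. For $E,F\in\cD[X/\mu_d]$, the ordinary group $\Ext^i_X(E,F)$ is a representation of $\mu_d$. Its invariant part, which is the Ext group on the stack, is written $\Ext^i(E,F)$. It is Serre dual to $\Ext^{\dim X-i}(F,E\otimes\omega_X)$, so for sheaves it vanishes unless $0\leq i\leq\dim X$. For a subcategory $\cT$ we put
\[
\cT^\perp=\{E\mid \Ext^*(T,E)=0\text{ for all }T\in\cT\}.
\]

We use three standard facts (cf.\ \cite[Ch.~3]{Huy}).
\begin{itemize}
\item[(F1)] Objects with disjoint supports are orthogonal. An object supported on a disjoint union of two closed invariant subsets is a direct sum of objects supported on each.
\item[(F2)] If $Z$ is a free orbit and $z\in Z$, then $\Ext^*(\cO_Z,E)\cong\Ext_X^*(\cO_z,E)$. This vanishes only if $z$ lies outside the support of $E$.
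\item[(F3)] If $\Ext^*(\cO_X(i)\otimes\chi^j,E)=0$ for all $i,j$, then $\Ext^*_X(\cO_X(i),E)=0$ for all $i$, and therefore $E=0$.
\end{itemize}

\subsection{Fourier--Mukai functors}

Let $S$ be a smooth projective scheme of pure dimension, with trivial action. A kernel on $S\times[X/\mu_d]$ defines a Fourier--Mukai functor $\Phi\colon\cD(S)\to\cD[X/\mu_d]$, which has a left adjoint $\Phi^L$ and a right adjoint $\Phi^R$. If $\Phi$ is fully faithful, its image is thus admissible. So a semi-orthogonal sequence of such images is a decomposition of $\cD[X/\mu_d]$ as soon as the triangulated category $\cT$ they generate has $\cT^\perp=0$.

\begin{lemma}\label{lem:points}
Let $\Phi$ and $\Psi$ be Fourier--Mukai functors from $\cD(S)$ and $\cD(S')$. If $\Ext^*(\Phi\cO_w,\Psi\cO_{w'})=0$ for all $w\in S$ and $w'\in S'$, then $\Ext^*(\Phi F,\Psi F')=0$ for all $F$ and $F'$.
\end{lemma}

\begin{proof}
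Skyscraper sheaves form a spanning class, so $\Phi^R\Psi\cO_{w'}=0$ for all $w'$. By adjunction $\Ext^*(\Psi^L\Phi F,\cO_{w'})=0$ for all $w'$, whence $\Psi^L\Phi F=0$.
\end{proof}

\subsection{The Bondal--Orlov criterion}

\begin{theorem}[\cite{BO,Bri}]\label{thm:BO}
A Fourier--Mukai functor $\Phi\colon\cD(S)\to\cD[X/\mu_d]$ is fully faithful if, for all $w,w'\in S$, we have $\Hom(\Phi\cO_w,\Phi\cO_w)=k$ and
\[
\Ext^i(\Phi\cO_w,\Phi\cO_{w'})=0\quad\text{unless } w=w' \text{ and } 0\leq i\leq\dim S .
\]
\end{theorem}

For versions that allow a stack as target, see \cite[Theorem~1.1]{LP} or \cite[Theorem~A]{HP}. The case of disconnected $S$ follows from the connected case and Lemma~\ref{lem:points}.

\section{Line Bundles on $[\PP^{m+n-1}/\mu_d]$}\label{sec:proj}

\subsection{Equivariant twists}

Put $\PP=\PP^{m+n-1}$. Linearize $\cO(1)$ so that the $x_i$ are invariant and the $y_j$ have weight $\chi^{-1}$. For an equivariant sheaf $F$, set
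\[
F(a,b)=F\otimes\cO(a+b)\otimes\chi^b .
\]
Then the $x_i$ are invariant sections of $\cO(1,0)$, the $y_j$ are invariant sections of $\cO(0,1)$, and $\cO(d,0)=\cO(0,d)=\cO(d)$. The fibre of $\cO(a,b)$ is $\chi^b$ at the points of $\PP^{m-1}=\{y=0\}$ and $\chi^{-a}$ at the points of $\PP^{n-1}=\{x=0\}$.

\begin{lemma}\label{lem:vanish}
If $-m<a<d$ and $-n<b<d$, then $H^*(\PP,\cO(a-d,b))^{\mu_d}=0$.
\end{lemma}

\begin{proof}
The \v Cech complex gives a basis of $H^*(\PP,\cO(a-d,b))$ consisting of the Laurent monomials $x^Iy^J$ of degree $a+b-d$ whose exponents are all nonnegative or all negative. Write $|I|$ and $|J|$ for the sums of the exponents. An invariant monomial has $|J|=b+td$ and $|I|=a-(t+1)d$ for some integer $t$. If $t\geq0$, then $|I|<0$ and $|J|>-n$. If $t<0$, then $|J|<0$ and $|I|>-m$. In both cases a negative and a nonnegative exponent occur, so no basis element is invariant.
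\end{proof}

\subsection{Invariant lines}

For $p=[\tilde p]\in\PP^{m-1}$ and $q=[\tilde q]\in\PP^{n-1}$, let $l=l(p,q)$ be the line $\{[u\tilde p:v\tilde q]\}$. With coordinates $u,v$, it is the case $m=n=1$ of the setting above. A point $[x:y]$ with $x\neq0$ and $y\neq0$ lies on exactly one such line, and its orbit is free. We have equivariant exact sequences
\begin{gather}
0\to\cO_l(a-1,b)\xrightarrow{\,u\,}\cO_l(a,b)\to\cO_q\otimes\chi^{-a}\to0,\label{eq:u}\\
0\to\cO_l(a,b-1)\xrightarrow{\,v\,}\cO_l(a,b)\to\cO_p\otimes\chi^{b}\to0.\label{eq:v}
\end{gather}
Each orbit $Z\subset l\setminus\{p,q\}$ is cut out by $v^d-cu^d$ for some $c\neq0$, which gives
\begin{equation}\label{eq:orbit}
0\to\cO_l(-d)\to\cO_l\to\cO_Z\to0 .
\end{equation}

\section{The Components of $\cD[X/\mu_d]$}\label{sec:hyp}

From now on we assume only that $1\leq m,n\leq d$. We identify $X_f$ with $X\cap\{y=0\}$ and $X_g$ with $X\cap\{x=0\}$. Note that $X_f$ is empty if $m=1$, and $X_g$ is empty if $n=1$.

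\subsection{Exceptional line bundles}

Let $\cA$ be the triangulated subcategory generated by
\begin{equation}\label{eq:A}
\cO_X(-i,-j),\qquad 0\leq i<m,\quad 0\leq j<n .
\end{equation}
For $n\geq m$, the blocks $\cA_1,\cA_2,\cA_3$ of \cite[\S4.2]{Lim} are the parts of this rectangle where $i+j\geq n$, where $m\leq i+j<n$, and where $i+j<m$.\footnote{The last range of characters displayed in the definition of $\cA_2$ there should end at $-m$, in agreement with the count $m(n-m)$ and with the ranges in Lim's proof.}

\begin{proposition}\label{prop:A}
The line bundles \eqref{eq:A}, in any order of nondecreasing degree $-i-j$, form an exceptional collection.
\end{proposition}

\begin{proof}
The Ext groups between two of them are $H^*(X,\cO_X(a,b))^{\mu_d}$ with $|a|<m$ and $|b|<n$. By Lemma~\ref{lem:vanish} and the sequence
\[
0\to\cO_\PP(a-d,b)\to\cO_\PP(a,b)\to\cO_X(a,b)\to0,
\]
they equal $H^*(\PP,\cO(a,b))^{\mu_d}$. If $a+b<0$, this is zero because $a+b>-m-n$. If $a+b=0$, it is $(\chi^b)^{\mu_d}$ in degree zero. As $|b|<d$, that is $k$ for $a=b=0$ and zero otherwise.
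\end{proof}

\subsection{Geometric subcategories}

Let $\iota_f$ and $\iota_g$ be the inclusions of $X_f$ and $X_g$ in $X$. Giving complexes on $X_f$ and $X_g$ the trivial action, define
\begin{align*}
\cD_f^{b}&=\iota_{f*}\cD(X_f)\otimes\chi^{b} &&(1\leq b\leq d-n),\\
\cD_g^{-a}&=\iota_{g*}\cD(X_g)\otimes\chi^{-a} &&(1\leq a\leq d-m).
\end{align*}
We call $l(p,q)$ a \emph{joining line} if $p\in X_f$ and $q\in X_g$. These lines lie in $X$ and form a $\PP^1$-bundle $\pi\colon Y\to X_f\times X_g$, with an equivariant map $\sigma\colon Y\to X$. They define Fourier--Mukai functors
\[
\Xi_{i,j}\colon\cD(X_f\times X_g)\to\cD[X/\mu_d],\qquad
\Xi_{i,j}(F)=\sigma_*\pi^*F\otimes\cO_X(i)\otimes\chi^j .
\]
Since $\pi$ is flat, $\Xi_{0,0}(\cO_{(p,q)})=\cO_{l(p,q)}$. The categories in the Main Theorem are
\begin{align*}
\cD_{g1}&=\langle\cD_g^{m-d},\ldots,\cD_g^{m-n-1}\rangle, &
\cD_{fg}&=\Xi_{-m,-n}\cD(X_f\times X_g),\\
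\cD_{g2}&=\langle\cD_g^{m-n},\ldots,\cD_g^{-1}\rangle, &
\cD_f&=\langle\cD_f^{d-n},\ldots,\cD_f^{1}\rangle .
\end{align*}

\subsection{A symmetric statement}

Fix integers $0\leq r\leq d-m$ and $0\leq s\leq d-n$, and put $\Xi=\Xi_{r+s-d,\,s}$. Then
\[
\Xi(\cO_{(p,q)})=\cO_{l(p,q)}(r-d,s)=\cO_{l(p,q)}(r,s-d).
\]

\begin{theorem}\label{thm:sym}
The functor $\Xi$ and the functors defining $\cD_f^b$ and $\cD_g^{-a}$ are fully faithful, and there is a semi-orthogonal decomposition
\begin{align*}
\cD[X/\mu_d]=\big\langle\,&\cD_g^{m-d},\ldots,\cD_g^{-r-1},\ \cD_f^{d-n},\ldots,\cD_f^{s+1},\ \Xi\,\cD(X_f\times X_g),\\
&\cD_g^{-r},\ldots,\cD_g^{-1},\ \cD_f^{s},\ldots,\cD_f^{1},\ \cA\,\big\rangle ,
\end{align*}
in which empty ranges are omitted.
\end{theorem}

The Main Theorem is the case $(r,s)=(n-m,d-n)$, where $\Xi=\Xi_{-m,d-n}=\Xi_{-m,-n}$.

Since $[x:\lambda y]=[\lambda^{-1}x:y]$, we may exchange $(x,m,f,r)$ with $(y,n,g,s)$ and $\chi$ with $\chi^{-1}$. This exchanges $\cO(a,b)$ with $\cO(b,a)$. It preserves Theorem~\ref{thm:sym}, because every $\cD_f^b$ is orthogonal to every $\cD_g^{-a}$ in both directions by (F1). So each argument for $X_f$ below also applies to $X_g$.

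\section{Semi-orthogonality}\label{sec:sod}

\begin{proposition}\label{prop:sod}
The sequence in Theorem~\ref{thm:sym} is semi-orthogonal, and the functors defining $\cD_f^b$ and $\cD_g^{-a}$ are fully faithful.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:points} and Theorem~\ref{thm:BO}, it is enough to consider images of skyscraper sheaves. Let $l$ be a joining line, put $L=\cO_l(r-d,s)$, and let $i,j$ be as in \eqref{eq:A}. Both $r+i$ and $s+j$ lie in $[0,d-1]$, so Lemma~\ref{lem:vanish}, applied to $l$, gives
\begin{equation}\label{eq:AL}
\Ext^*(\cO_X(-i,-j),L)=H^*(l,\cO_l(r+i-d,s+j))^{\mu_d}=0 .
\end{equation}

Up to symmetry, each remaining pair involves a sheaf $P_b=\cO_p\otimes\chi^b$ with $p\in X_f$. By (F1) we may assume that $p$ is in the support of the other sheaf. We have $T_p\PP=k^{m-1}\oplus\chi^{\oplus n}$, and the normal bundle $\cO_X(d)$ has trivial fibre at $p$. Hence
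\[
T_pX=k^{m-2}\oplus\chi^{\oplus n},\qquad T_pl=\chi .
\]
For $V=X$, $l$ or $\{p\}$, the local Koszul resolution of $\cO_V$ gives
\[
\Ext^*_X(\cO_V(a,c),P_b)\cong\Lambda^*(T_pX/T_pV)\otimes\chi^{b-c}.
\]
For $1\leq b,c\leq d-n$, we can therefore list the characters $\chi^e$ that occur:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{representation}&\text{condition}&\text{exponents } e&\text{contained in}\\ \hline
\Ext_X^*(\cO_X(-i,-j),P_b)& &b+j&[1,d-1]\\
\Ext_X^*(P_c,P_b)&c<b&b-c,\ldots,b-c+n&[1,d-1]\\
\Ext_X^*(L,P_b)&s<b&b-s,\ldots,b-s+n-1&[1,d-1]\\
\Ext_X^*(L,P_{b-n})&b\leq s&b-s-n,\ldots,b-s-1&[1-d,-1]
\end{array}
\]
None of these has invariants. Since $\det T_pX=\chi^n$, we have $P_b\otimes\omega_X=P_{b-n}$. So the last row and Serre duality give $\Ext^*(P_b,L)=0$ for $b\leq s$. This proves semi-orthogonality.

If $\cD_f^b$ occurs at all, then $n<d$, so $\Ext^*(P_b,P_b)=(\Lambda^*T_pX)^{\mu_d}=\Lambda^*k^{m-2}$. As $\dim X_f=m-2$, Theorem~\ref{thm:BO} applies.
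\end{proof}

\section{Koszul Complexes of Lines}\label{sec:koszul}

\subsection{The restricted Koszul complex}

Any line $l=l(p,q)$ is cut out in $\PP$ by $m-1$ linear forms in $x$ and $n-1$ linear forms in $y$. Let $K_l$ be the restriction to $X$ of their Koszul complex. Its terms are sums of the line bundles \eqref{eq:A}, so
\[
K_l\in\cA .
\]
Its cohomology sheaves are the sheaves $\mathcal{T}or^{\PP}_*(\cO_l,\cO_X)$. By resolving $\cO_X$ rather than $\cO_l$, we see that they are also the cohomology sheaves of the complex
\begin{equation}\label{eq:two}
\cO_l(-d)\xrightarrow{\,f+g\,}\cO_l ,
\end{equation}
placed in degrees $-1$ and $0$. On a joining line this map is zero, and truncating $K_l$ gives an exact triangle
\begin{equation}\label{eq:tri}
\cO_l(-d)[1]\to K_l\to\cO_l\to\cO_l(-d)[2].
\end{equation}

\subsection{Embedding $\cD(X_f\times X_g)$}

\begin{proposition}\label{prop:ff}
Every $\Xi_{i,j}$ is fully faithful.
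\end{proposition}

\begin{proof}
Twisting is an autoequivalence, so it suffices to check Theorem~\ref{thm:BO} for $\Xi_{0,0}$. Let $l$ and $l'$ be joining lines. By \eqref{eq:AL} with $r=s=0$, the sheaf $\cO_{l'}(-d)$ lies in $\cA^\perp$. Hence $\Ext^*(K_l,\cO_{l'}(-d))=0$, and \eqref{eq:tri} gives, for every integer $t$,
\begin{equation}\label{eq:shift}
\Ext^t(\cO_l,\cO_{l'})=\Ext^t(\cO_l(-d),\cO_{l'}(-d))\cong\Ext^{t+2}(\cO_l,\cO_{l'}(-d)).
\end{equation}
The left side vanishes for $t<0$. The right side vanishes for $t>\dim X-2=\dim(X_f\times X_g)$. Since $\Hom(\cO_l,\cO_l)=k$, this settles the case $l=l'$.

If $l'=l(p',q')$ is different from $l$, choose an orbit $Z\subset l'\setminus\{p',q'\}$. It is disjoint from $l$, so \eqref{eq:orbit} for $l'$ gives $\Ext^*(\cO_l,\cO_{l'}(-d))\cong\Ext^*(\cO_l,\cO_{l'})$. By \eqref{eq:shift}, the groups $\Ext^t(\cO_l,\cO_{l'})$ are then $2$-periodic in $t$. They vanish for $t<0$, so they all vanish.
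\end{proof}

\section{Fullness}\label{sec:full}

Let $\cT$ be the triangulated subcategory generated by the components in Theorem~\ref{thm:sym}.

\subsection{Free orbits}

\begin{lemma}\label{lem:free}
For every orbit $Z\subset X\setminus(X_f\cup X_g)$, we have $\cO_Z\in\cT$.
\end{lemma}

\begin{proof}
Choose $[\tilde p:\tilde q]\in Z$ and let $l=l(p,q)$. As $g(\tilde q)=-f(\tilde p)$, the restriction of $f+g$ to $l$ is $f(\tilde p)(u^d-v^d)$. If $f(\tilde p)\neq0$, then \eqref{eq:two} shows that $\cO_Z\cong K_l\in\cA$.

Otherwise $l$ is a joining line, and $\cO_l(r-d,s)\in\cT$. By \eqref{eq:u} and \eqref{eq:v}, the cokernel of the injection
\[
u^rv^s\colon\cO_l(-d)\to\cO_l(r-d,s)
\]
is an iterated extension of the sheaves $\cO_q\otimes\chi^{-a}$ with $1\leq a\leq r$ and $\cO_p\otimes\chi^b$ with $1\leq b\leq s$. These lie in $\cT$, so $\cO_l(-d)\in\cT$. Then $\cO_l\in\cT$ by \eqref{eq:tri}, and $\cO_Z\in\cT$ by \eqref{eq:orbit}.
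\end{proof}

\subsection{Fixed loci}

\begin{lemma}\label{lem:fixed}
An object $E\in\cT^\perp$ whose support is contained in $X_f$, or in $X_g$, is zero.
\end{lemma}

\begin{proof}
By symmetry we may assume that $E$ is supported on $X_f$. Inside $X$, the $x_i$ cut out $X_g$ and the $y_j$ cut out $X_f$. Each of these is empty or has the expected codimension. So for all $a,b$ the Koszul complexes
\begin{gather}
0\to\cO_X(a-m,b)\to\cdots\to\cO_X(a-1,b)^{\oplus m}\to\cO_X(a,b)\to\cO_{X_g}(a,b)\to0,\label{eq:Kx}\\
0\to\cO_X(a,b-n)\to\cdots\to\cO_X(a,b-1)^{\oplus n}\to\cO_X(a,b)\to\cO_{X_f}(a,b)\to0\label{eq:Ky}
\end{gather}
are exact. Call a pair $(a,b)$ \emph{good} if $\Ext^*(\cO_X(a,b),E)=0$. Call the row $b$ good if $(a,b)$ is good for every integer $a$.

Since $E\in\cA^\perp$, the pairs with $-m<a\leq0$ and $-n<b\leq0$ are good. By (F1), $\Ext^*(\cO_{X_g}(a,b),E)=0$ for all $a,b$. Thus \eqref{eq:Kx} shows that if $m$ consecutive pairs in a row are good, so are their two neighbours in that row. Hence the rows $-n<b\leq0$ are good.

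For $1\leq b\leq d-n$ we have $\cO_{X_f}(a,b)\in\cD_f^b\subset\cT$. Thus \eqref{eq:Ky} shows that the row $b$ is good if the $n$ preceding rows are. By induction, all the rows $-n<b\leq d-n$ are good. These are $d$ consecutive rows, so they account for every line bundle $\cO_X(i)\otimes\chi^j$. By (F3), $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym} and of the Main Theorem]
By Propositions~\ref{prop:A}, \ref{prop:sod} and~\ref{prop:ff}, it remains to show that $\cT^\perp=0$. Let $E\in\cT^\perp$. By Lemma~\ref{lem:free} and (F2), $E$ is supported on $X_f\sqcup X_g$. By (F1), it is the sum of an object supported on $X_f$ and an object supported on $X_g$. Both summands lie in $\cT^\perp$, so both vanish by Lemma~\ref{lem:fixed}.
\end{proof}

\section{Special Cases and Related Decompositions}\label{sec:special}

\subsection{The case $m=1$}

This case is treated separately in \cite[\S9]{Lim}, by adapting the theorem of Kuznetsov and Perry on cyclic covers \cite{KP}. The proof above includes it. Here $X_f$ is empty, and Theorem~\ref{thm:sym} reads
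\[
\cD[X/\mu_d]=\langle\cD_g^{1-d},\ldots,\cD_g^{-1},\cO_X(0,1-n),\ldots,\cO_X(0,0)\rangle .
\]
The line bundles are the pullbacks of Beilinson's collection under the cyclic cover $X\to\PP^{n-1}$.

\subsection{Cyclic quotient singularities}

Krug, Ploog and Sosna \cite{KPS} study actions of $\mu_d$ that are free outside a fixed locus of codimension $c$, with a single character occurring in its normal bundle. For $d\geq c$ they decompose the equivariant derived category into the derived category of a resolution of the quotient and $d-c$ copies of the derived category of the fixed locus. The action on $X$ has this form near $X_f$, with $c=n$, and near $X_g$, with $c=m$. This matches the multiplicities $d-n$ and $d-m$ in the Main Theorem. Their result is not used above.

\end{document}
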